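\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[The Hrushovski Property For Cube Complexes]{An Elementary Proof Of The Hrushovski Property For Compact Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdenbi and Wise showed that the injective partial local isometries of a compact nonpositively curved cube complex $Y$ extend to automorphisms of a larger such complex $R$, and that $R$ can be taken special if $Y$ is special and the maps to be extended are controlled. We give a short self-contained proof of both theorems. It uses neither subgroup separability nor any theorem on virtual specialness, and it makes $Y$ locally convex in $R$ in both cases.
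\end{abstract}

\maketitle

\section{Introduction}

Hrushovski \cite{Hru92} proved that every finite graph is an induced subgraph of a finite graph whose automorphisms realize all of its partial isomorphisms. A class of objects admitting such extensions is said to have the \textit{Hrushovski property}. Herwig and Lascar \cite{HL00} established the property for many classes of relational structures and related it to the profinite topology of free groups. Hodkinson and Otto \cite{HO03} found extensions in which every clique lies in a translate of the original structure. A combinatorial proof for partial Steiner triple systems was recently announced in \cite{STS26}.

Abdenbi and Wise \cite{AW23} treated compact nonpositively curved cube complexes, and also the special cube complexes of Haglund and Wise \cite{HW08}. Given a complex $Y$ and a collection $\mathcal O$ of partial maps, they glue together copies of $Y$ indexed by a finite quotient $G$ of the free group on $\mathcal O$, and call the result a \textit{horizontal quotient}. To choose $G$, they analyze the hyperplane configurations that could spoil the quotient, encode them in products of stabilizers, and exclude them with the Ribes--Zalesskii theorem \cite{RZ93}. In the special case they also use a virtual specialness theorem for graphs of spaces \cite{HW10}.

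We keep their gluing and choose $G$ in a way that ignores the geometry. Given a finite set $S$ with some partial bijections, we extend these to generators of a finite group $G$ acting on a finite set containing $S$, so that:
\begin{enumerate}
\item on each nonempty overlap $S\cap Sg^{-1}$, the element $g$ agrees with a single composition of the given partial bijections and their inverses;
\item points that pairwise lie in translates of $S$ all lie in one translate of $S$.
\end{enumerate}
When $S$ consists of the cubes of $Y$, the first property makes $Y$ locally convex in the horizontal quotient, and the second then gives the link condition. When the hyperplanes of $Y$ are added to $S$, the same two properties move any failure of specialness into $Y$.

The existence of such groups is not new. Properties (1) and (2) correspond to cycles of length two and three in Otto's work on coset acyclicity and amalgamation \cite{Ott17,Ott24}; see also \cite{ABO25}. Property (1) is a form of the $F$-inverse cover theorem of Auinger, Bitterlich, and Otto \cite{ABO22}. From these papers we take the ideas of using the edges of a Cayley graph as new generators, of inducting over subsets of generators, and of treating short cycles with the retractions that delete generators. Their constructions depend on a lengthy analysis of coset extensions, and we do not invoke their results. Our contribution is the recursion in Definition~\ref{defn:recursion}, which replaces that analysis by Lemma~\ref{lem:recursion}, together with the application to cube complexes.

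We obtain the following, which are Theorems 1.2 and 1.3 of \cite{AW23} with local convexity added to the first. The domains of the partial maps may be disconnected.

\begin{thm}\label{thm:npc}
Every compact nonpositively curved cube complex $Y$ is a locally convex subcomplex of a compact nonpositively curved cube complex $R$ such that each injective partial local isometry of $Y$ is the restriction of an automorphism of $R$.
\end{thm}

\begin{thm}\label{thm:special}
Suppose $\mathcal O$ is a controlled collection of injective partial local isometries of a compact special cube complex $Y$. Then $Y$ is a locally convex subcomplex of a compact special cube complex $R$ such that each member of $\mathcal O$ is the restriction of an automorphism of $R$.
\end{thm}

Sections~\ref{sec:cubes} and~\ref{sec:horizontal} recall the definitions and the gluing. The group $G$ is built in Section~\ref{sec:groups}, and both theorems are deduced in Section~\ref{sec:construction}.

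\section{Special Cube Complexes}\label{sec:cubes}

\subsection{Cube Complexes}
Let $I=[-1,1]$. A \textit{cube complex} is a cell complex obtained by gluing cubes $I^n$ by isometries between faces. Closed cubes need not embed, so we keep track of their parametrizations. A \textit{framed $n$-cube} of $X$ is the characteristic map $I^n\to X$ of an $n$-cube, precomposed with any symmetry of $I^n$. Thus framed $0$-cubes are vertices and framed $1$-cubes are oriented edges. The \textit{legs} $\sigma_1,\dots,\sigma_n$ of a framed $n$-cube $\sigma$ are the images, in coordinate order, of the oriented edges leaving $(-1,\dots,-1)$. Two oriented edges are \textit{adjacent} if they are the legs of a framed square.

\subsection{Nonpositive Curvature}
The vertices of the link of $x\in X^0$ are the oriented edges leaving $x$, and its ordered simplices are the framed cubes whose legs leave $x$. The complex $X$ is \textit{nonpositively curved} if these links are flag simplicial complexes. Equivalently:
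\begin{enumerate}
\item[(N)] if $n\geq2$ and $a_1,\dots,a_n$ are pairwise adjacent oriented edges, then they are distinct and are the legs of exactly one framed $n$-cube.
\end{enumerate}

\subsection{Local Isometries}
A subcomplex $Z\subset X$ is \textit{locally convex} if its links are full in those of $X$. Equivalently, $Z$ contains each framed cube of positive dimension whose legs lie in $Z$. An \textit{injective partial local isometry} of $X$ is a combinatorial isomorphism between two locally convex subcomplexes. A compact complex has only finitely many of these.

\subsection{Hyperplanes and Specialness}
\textit{Parallelism} is the equivalence relation on oriented edges generated by pairs of opposite sides of a square pointing in the same direction. The class $[a]$ of $a$ is its \textit{wall}. Writing $\bar a$ for the reverse of $a$, the hyperplane dual to $a$ corresponds to the pair $[a],[\bar a]$. Two walls \textit{cross} if they contain sides of a common square in different coordinate directions. This depends only on their hyperplanes. A nonpositively curved cube complex is \textit{special} if:
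\begin{enumerate}
\item[(S1)] no wall crosses itself;
\item[(S2)] no oriented edge is parallel to its reverse;
\item[(S3)] parallel oriented edges with the same initial vertex are equal;
\item[(S4)] oriented edges with the same initial vertex and with crossing walls are adjacent.
\end{enumerate}
These conditions exclude self-crossing, one-sidedness, self-osculation, and inter-osculation, respectively.

\section{Horizontal Quotients}\label{sec:horizontal}

\subsection{Sets}
All groups act on the right. Let $\mathcal O$ be a finite set of \textit{letters}, each naming a partial bijection of a set $S$. A word $w$ in the letters and their inverses names the composition of the corresponding partial maps, read from left to right. We write $s\cdot w$ for the image of $s$ when $w$ is defined at $s$. The dot is reserved for this partial operation.

Let $G$ be a quotient of the free group on $\mathcal O$. A \textit{$G$-extension} of $S$ is a $G$-set containing $S$ on which each letter acts by a permutation extending its partial bijection. We call $G$ \textit{admissible} if $S$ itself can be made a $G$-extension. In that case a word representing $1\in G$ fixes each point at which it is defined.

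\begin{defn}
The \textit{horizontal quotient} $S_G$ is the quotient of $S\times G$ by the equivalence relation
\[
(s,g)\sim(t,h)\quad\Longleftrightarrow\quad s\cdot w=t\ \text{ for some word $w$ representing } gh^{-1}.
\]
The group $G$ acts on $S_G$ by right multiplication in the second coordinate.
\end{defn}

\begin{lem}\label{lem:sets}
Let $G$ be admissible. Then $s\mapsto(s,1)$ embeds $S$ in $S_G$, and $S_G$ is a $G$-extension covered by the translates of $S$. Moreover:
\begin{enumerate}
\item for $s,t\in S$, we have $sg=t$ in $S_G$ if and only if $s\cdot w=t$ for some word $w$ representing $g$;
\item for each $G$-extension $Z$ there is an equivariant map $S_G\to Z$ that is the identity on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
In a $G$-extension $Z$, the relation $(s,g)\sim(t,h)$ implies $sg=th$. So $(s,g)\mapsto sg$ is the map required in (2), and the case $Z=S$ shows that $S$ embeds. The remaining statements restate the definition.
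\end{proof}

\subsection{Cube Complexes}
Let $\mathcal O$ be a collection of isomorphisms between subcomplexes of a compact cube complex $Y$. Each $\varphi\in\mathcal O$ induces a partial bijection $\sigma\mapsto\varphi\circ\sigma$ of the finite set $\mathcal C$ of framed cubes of $Y$. Let $S=\mathcal C\sqcup\mathcal W$, where $\mathcal W$ is any finite set, possibly empty, on which the letters also act by partial bijections.

\begin{lem}\label{lem:complex}
Let $G$ be finite and admissible for $S$. Then $R=Y_G$ is a compact cube complex containing $Y$ as a subcomplex. The group $G$ acts on $R$ by automorphisms, with each letter $\varphi$ acting by an extension of $\varphi$. The $G$-set of framed cubes of $R$ is $\mathcal CG\subset S_G$.
\end{lem}

\begin{proof}
Domains and images of letters are subcomplexes. So a word $w$ defined at an interior point of a framed cube $\sigma$ is defined on all of $\sigma$, and carries it to the framed cube $\sigma\cdot w$. If $w$ represents $1$, then $\sigma\cdot w=\sigma$, so $w$ fixes that point. Hence each copy $Y\times\{g\}$ injects into $R$. Thus $R$ is obtained from finitely many copies of $Y$ by identifying whole cubes isometrically, without folding any cube onto itself. It is therefore a compact cube complex having the copies as subcomplexes. We identify $Y$ with $Y\times\{1\}$. The group $G$ permutes the copies, and $(y,\varphi)\sim(\varphi(y),1)$ for $y\in\dom\varphi$.

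Equivalent elements of $\mathcal C\times G$ give the same framed cube of $R$. Conversely, suppose $(\sigma,g)$ and $(\tau,h)$ give the same framed cube. Comparing centers yields a word $w$ that represents $gh^{-1}$ and is defined on $\sigma$. Then $\sigma\cdot w=\tau$ because $Y\times\{h\}$ injects.
\end{proof}

\section{Finite Quotients of Free Groups}\label{sec:groups}

\subsection{A Recursion over Subgraphs}
Let $\Gamma$ be a finite connected directed graph with edge set $E$. Loops and multiple edges are allowed. Let $V$ consist of the vertices of $\Gamma$ and one extra point $*$. Regard each edge as a letter, naming the partial bijection of $V$ that sends its initial vertex to its terminal vertex and is undefined elsewhere. So for vertices $u$ and $v$, the equation $u\cdot p=v$ says that the word $p$ is a path from $u$ to $v$. For $A\subseteq E$, let $F_A\leq F_E$ be the free group on $A$, and let $\rho_A:F_E\to F_A$ be the homomorphism deleting the letters outside $A$.

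\begin{defn}\label{defn:recursion}
By recursion on $A\subseteq E$, define a finite group $K_A=F_A/N_A$ and a finite $F_E$-set $T_A\supseteq V$ as follows.
\begin{itemize}
\item $N_A$ consists of the elements of $F_A$ that act trivially on $T_B$ for every $B\subsetneq A$.
\item $T_A$ is the horizontal quotient $V_{K_A}$ formed with the letters in $A$. These letters act through $K_A$. An edge outside $A$ acts by exchanging its endpoints in $V$ and fixing the rest of $T_A$.
\end{itemize}
\end{defn}

The recursion starts with $K_\varnothing=1$ and $T_\varnothing=V$. Each $K_A$ is admissible because it acts on $T_\varnothing$, so $V$ does embed in $T_A$. In every $T_A$, every edge of $\Gamma$ sends its initial vertex to its terminal vertex.

The $K_A$-orbit of $*$ in $T_A$ is a copy of $K_A$ and contains no vertex of $\Gamma$. The edges outside $A$ fix it pointwise, so for $f\in F_E$,
\begin{equation}\label{eq:star}
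f\text{ fixes }{*}\in T_A\quad\Longleftrightarrow\quad\rho_A(f)\in N_A.\tag{$\dagger$}
\end{equation}

\begin{lem}\label{lem:recursion}
The following hold for each $A\subseteq E$.
\begin{enumerate}
\item If $B\subseteq A$, then $N_B\subseteq N_A$. Moreover, there are an $F_B$-equivariant map $i:T_B\to T_A$ and an $F_A$-equivariant map $r:T_A\to T_B$, both the identity on $V$, with $r\circ i=\mathrm{id}$.
\item $N_C$ acts trivially on $T_A$ for every $C\subseteq E$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|A|$.

(1) We may assume $B\subsetneq A$. By induction $N_B$ acts trivially on $T_D$ for all $D\subsetneq A$, so $N_B\subseteq N_A$. Hence $T_A$ is a $K_B$-extension of $V$. On the other hand, $T_B$ is a $K_A$-extension of $V$ by the definition of $N_A$. Lemma~\ref{lem:sets}(2) provides $i$ and $r$. The map $r\circ i$ is $F_B$-equivariant and fixes $V$ pointwise, so it is the identity on $T_B=VF_B$.

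(2) If $A\subseteq C$, this holds by definition. Otherwise $B=A\cap C$ is a proper subset of $A$. Let $f\in N_C$. By induction $f$ acts trivially on $T_B$, so $\rho_B(f)\in N_B\subseteq N_A$ by \eqref{eq:star}. Use $i$ to regard $T_B$ as an $F_B$-invariant subset of $T_A$. An edge of $C\smallsetminus B$ lies outside $A$, so it acts on both $T_B$ and $T_A$ by exchanging its endpoints in $V$. It follows that the inclusion $T_B\subseteq T_A$ is $F_C$-equivariant, and that $f$ acts on $T_A\smallsetminus T_B$ as $\rho_B(f)$ does. Thus $f$ acts trivially on both parts of $T_A$.
\end{proof}

Put $K=K_E$ and $T=T_E$. The recursion involves no choices, so $N_E$ is invariant under the automorphisms of the directed graph $\Gamma$. This invariance and the first two parts of the next statement recover the main lemma of \cite{ABO22}.

\begin{cor}\label{cor:K}
Each $K_A$ embeds in $K$ as the subgroup generated by $A$. For all $A,B\subseteq E$:
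\begin{enumerate}
\item $\rho_A$ induces a retraction $K\to K_A$, and $\rho_A(K_B)=K_{A\cap B}=K_A\cap K_B$;
\item if $u,v$ are vertices, $k\in K_A$, and $uk=v$ in $T$, then $k$ is represented by a path from $u$ to $v$ with edges in $A$;
\item $VK_A\cap VK_B=VK_{A\cap B}$ in $T$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:recursion} and \eqref{eq:star}, we have $\rho_A(N_E)\subseteq N_A\subseteq N_E$. This gives the embedding and the retraction. Clearly $\rho_A(K_B)=K_{A\cap B}$, and (1) follows since $\rho_A$ fixes $K_A$ pointwise.

The map $i:T_A\to T$ is an $F_A$-equivariant injection with image $VK_A$. So (2) is Lemma~\ref{lem:sets}(1) applied to $T_A$.

For (3), let $x\in VK_A\cap VK_B$. Then $x=i(r(x))$, and by equivariance $r(x)$ lies in the subset $VF_B$ of $T_A$. This subset equals $VF_{A\cap B}$, because the edges outside $A$ only permute $V$. Hence $x\in VK_{A\cap B}$. The reverse inclusion is clear.
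\end{proof}

\subsection{Finite Covers}
Let $\overline\Gamma\to\Gamma$ be a cover and let $A\subseteq E$. An \textit{$A$-path} is a path in $\overline\Gamma$ whose edges project into $A$. An \textit{$A$-piece} is a class of vertices under the relation of being joined by an $A$-path. A \textit{piece} is an $A$-piece for some $A$. In the universal cover the pieces are subtrees, and we now find a finite cover in which they intersect as subtrees do.

\begin{prop}\label{prop:cover}
There is a finite connected regular cover $\overline\Gamma\to\Gamma$, to which each automorphism of $\Gamma$ lifts, such that:
\begin{enumerate}
\item two vertices joined by an $A$-path and by a $B$-path are joined by an $(A\cap B)$-path;
\item pairwise intersecting pieces $P_1,\dots,P_n$ have a common vertex.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\overline\Gamma$ correspond to the kernel of $\pi_1\Gamma\to K$. Automorphisms lift since they preserve $N_E$. The \textit{value} of a path in $\overline\Gamma$ is the element of $K$ represented by its projection. A path of value $k$ starting over $u$ ends over $uk\in T$. Hence two paths with the same initial vertex have the same terminal vertex exactly when their values agree.

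(1) The common value of the two paths lies in $K_A\cap K_B=K_{A\cap B}$. Lift the path given by Corollary~\ref{cor:K}(2).

(2) First consider an $A$-piece $P_1$, a $B$-piece $P_2$, and a $C$-piece $P_3$. Choose $o\in P_1\cap P_2$, lying over $u$. Choose an $A$-path $\alpha$ and a $B$-path $\beta$ from $o$ to vertices of $P_3$, with values $a$ and $b$. Then $a^{-1}b\in K_C$. Since $\rho_A(a)=a$, the element $k=\rho_A(b)$ satisfies
\[
k\in K_{A\cap B}\qquad\text{and}\qquad a^{-1}k\in K_C.
\]
As $ua\in V$, Corollary~\ref{cor:K}(3) gives $uk\in VK_{A\cap B}\cap VK_C=VK_{A\cap B\cap C}$. Multiplying $k$ on the right by an element of $K_{A\cap B\cap C}$ preserves the displayed conditions, so we may assume $uk\in V$. Then $uk$ is a vertex, since $u$ is not in the orbit of $*$. By Corollary~\ref{cor:K}(2), there is an $(A\cap B)$-path of value $k$ starting at $o$, and a $C$-path of value $a^{-1}k$ starting at the end of $\alpha$. They end at the same vertex, which lies in $P_1\cap P_2\cap P_3$.

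For $n>3$, the set $P_1\cap P_2$ is a piece by (1), and it meets each remaining $P_j$ by the case just proved. Now apply induction on $n$.
\end{proof}

\subsection{Overlaps of Translates}

\begin{thm}\label{thm:overlap}
Let $\mathcal O$ be a finite set of letters naming partial bijections of a finite set $S$. There is a finite admissible group $G$ such that the following hold in $S_G$ for all $n\geq1$.
\begin{enumerate}
\item If $s_1,\dots,s_n$ and $s_1g,\dots,s_ng$ all lie in $S$, then some word $w$ representing $g$ is defined at every $s_j$. Consequently $s_j\cdot w=s_jg$ for all $j$.
\item If any two of $x_1,\dots,x_n$ lie in a common translate of $S$, then all of them do.
\end{enumerate}
\end{thm}

\begin{proof}
Extend each letter to a permutation of $S$. Let $Q$ be the group these permutations generate, and write $s^q$ for its action. Let $\Gamma$ be the Cayley graph of $Q$, with an edge $(q,\varphi)$ from $q$ to $q\varphi$ for each $q\in Q$ and $\varphi\in\mathcal O$. Let $\overline\Gamma$ be given by Proposition~\ref{prop:cover}. The cover is regular and the left translations of $\Gamma$ lift, so the label-preserving automorphisms of $\overline\Gamma$ are transitive on vertices. Thus $\overline\Gamma$ is the Cayley graph of a finite quotient $G$ of the free group on $\mathcal O$, and the covering is induced by a homomorphism $G\to Q$. In particular $G$ is admissible, and Lemma~\ref{lem:sets}(2) gives a retraction $\pi:S_G\to S$ with $\pi(xg)=\pi(x)^g$.

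For $x\in S_G$, put
\[
A(x)=\{(q,\varphi):\pi(x)^q\in\dom\varphi\},\qquad P(x)=\{g\in G: xg\in S\}\neq\varnothing.
\]
Let $g\in P(x)$, so that $xg=\pi(x)^g$. Reading one letter at a time, we see that a word is defined at $xg$ exactly when it labels an $A(x)$-path starting at $g$. By Lemma~\ref{lem:sets}(1), we have $gh\in P(x)$ exactly when such a word represents $h$. Therefore $P(x)$ is an $A(x)$-piece.

In (1), the vertices $1$ and $g$ lie in every $P(s_j)$. By Proposition~\ref{prop:cover}(1) they are joined by a $\bigcap_jA(s_j)$-path, and its label is the required word. In (2), the pieces $P(x_j)$ intersect pairwise, so they have a common vertex $g$. Then every $x_j$ lies in $Sg^{-1}$.
\end{proof}

\section{The Construction}\label{sec:construction}

Let $Y$ be a compact nonpositively curved cube complex and let $\mathcal O$ be a collection of injective partial local isometries of $Y$. Let $S=\mathcal C\sqcup\mathcal W$ be as in Lemma~\ref{lem:complex}. Choose $G$ by Theorem~\ref{thm:overlap} and put $R=Y_G$. By Lemma~\ref{lem:complex}, the complex $R$ is compact, it is the union of the translates of $Y$, and each member of $\mathcal O$ extends to an automorphism of $R$.

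\begin{lem}\label{lem:npc}
The subcomplex $Y\subset R$ is locally convex, and $R$ is nonpositively curved.
\end{lem}

\begin{proof}
Let $\sigma$ be a framed cube of $R$, of positive dimension, whose legs lie in $Y$. Choose $g$ with $\sigma g$ in $Y$. By Theorem~\ref{thm:overlap}(1), some word $w$ representing $g^{-1}$ is defined at all legs of $\sigma g$. The domain and image of each letter are locally convex, so, reading one letter at a time, $w$ is defined at $\sigma g$. Hence $\sigma=(\sigma g)\cdot w$ lies in $Y$.

Let $a_1,\dots,a_n$ be pairwise adjacent oriented edges of $R$, with $n\geq2$. Any two lie in a square, and thus in a translate of $Y$. By Theorem~\ref{thm:overlap}(2), we may translate them all into $Y$. By local convexity they are pairwise adjacent in $Y$, and every framed cube with these legs lies in $Y$. So (N) for $R$ follows from (N) for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:npc}]
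Apply Lemma~\ref{lem:npc} with $\mathcal W=\varnothing$ and with $\mathcal O$ the set of all injective partial local isometries of $Y$.
\end{proof}

\begin{rem}
We have $\dim R=\dim Y$. If $Y$ is connected and the empty map is omitted from $\mathcal O$, then $R$ is connected, since $Y$ meets its translate by each generator of $G$.
\end{rem}

\begin{defn}[\cite{AW23}]\label{defn:controlled}
The collection $\mathcal O$ is \textit{controlled} if the following hold whenever $Z$ is the domain or the image of a member of $\mathcal O$:
\begin{enumerate}
\item[(C1)] each hyperplane of $Y$ contains at most one hyperplane of $Z$;
\item[(C2)] hyperplanes of $Z$ whose extensions cross in $Y$ already cross in $Z$;
\item[(C3)] an edge of $Y$ lies in $Z$ if it has an endpoint in $Z$ and its dual hyperplane meets $Z$.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Let $\mathcal W$ be the set of walls of $Y$. Throughout the proof, $[a]$ denotes a wall of $Y$. If $Z$ is the domain or image of a letter, then by (C1) and (S2), oriented edges of $Z$ are parallel in $Y$ exactly when they are parallel in $Z$. So each $\varphi\in\mathcal O$ induces a partial bijection of $\mathcal W$, namely $[a]\cdot\varphi=[\varphi(a)]$ for $a$ in $\dom\varphi$. Applying (C3) and (C2) one letter at a time gives:
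\begin{enumerate}
\item[(a)] a word defined at $[a]$ and at the initial vertex of $a$ is defined at $a$;
\item[(b)] a word defined at two crossing walls sends them to crossing walls.
\end{enumerate}

Construct $G$ and $R$ from $S=\mathcal C\sqcup\mathcal W$. By Lemma~\ref{lem:npc}, it remains to verify (S1)--(S4) for $R$. Label the oriented edges of $R$ by
\[
\lambda(ag)=[a]g\in S_G\qquad(a\text{ in }Y,\ g\in G).
\]
This is well defined because $a\cdot w=a'$ implies $[a]\cdot w=[a']$. The labeling is equivariant. It is constant on the walls of $R$, since each square lies in a translate of $Y$. As $S$ embeds in $S_G$, we obtain the first of two facts:
\begin{enumerate}
\item[(c)] oriented edges of $Y$ that are parallel in $R$ are parallel in $Y$;
\item[(d)] an oriented edge $a$ of $R$ lies in $Y$ if its initial vertex $x$ and its label $\lambda(a)$ lie in $S$.
\end{enumerate}
To prove (d), choose $g$ with $ag$ in $Y$. By Theorem~\ref{thm:overlap}(1), some word $w$ representing $g^{-1}$ is defined at both $xg$ and $\lambda(a)g=[ag]$. By (a) it is defined at $ag$, so $a=(ag)\cdot w$ lies in $Y$.

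A failure of (S1) or (S2) in $R$ is witnessed by a single square or edge. After translating it into $Y$, we get the same failure in $Y$ by (c), which is impossible.

For (S3), let $a$ and $b$ be parallel oriented edges of $R$ with the same initial vertex. Translate so that $a$ lies in $Y$. Then $b$ lies in $Y$ by (d), and is parallel to $a$ in $Y$ by (c). So $a=b$.

For (S4), let $a$ and $b$ have initial vertex $x$, and suppose their walls in $R$ cross in a square $\sigma$. Any two of $x,\lambda(a),\lambda(b)$ lie in a common translate of $S$, as we see from translates of $Y$ containing $a$, $b$, and $\sigma$. By Theorem~\ref{thm:overlap}(2), we may translate so that all three lie in $S$. Then $a$ and $b$ lie in $Y$ by (d). Choose $g$ with $\sigma g$ in $Y$. Then $[a]g$ and $[b]g$ are walls of $Y$ that cross in $\sigma g$. By Theorem~\ref{thm:overlap}(1), a single word sends them to $[a]$ and $[b]$, which therefore cross in $Y$ by (b). Since $Y$ is special, $a$ and $b$ are adjacent.
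\end{proof}

\end{document}
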